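\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,latexsym,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{rem}[tm]{Remark}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{nota}[tm]{Notation}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbf C}
\newcommand{\CC}{\widehat{\mathbf C}}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\overline D}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Schur-Szeg\H{o} composition and optimal matching of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szeg\H{o}'s theorem places every zero of the composition $p\ast q$ near some
zero of $p$, but it does not say how many zeros are found near which. We show
that if the zeros of $q$ lie in a disc avoiding the origin, then the zeros of
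$p\ast q$ and of $p$ can be paired so that their ratios are bounded above and
below independently of the degree. This rests on a theorem about arbitrary
linear operators $T$ on polynomials of degree at most $n$. If every zero of
$Tp$ is always within a small, slowly varying chordal distance $\rho$ of some
zero of $p$, then $T$ is invertible and the two sets of zeros can be paired
within distance $C\rho$, where $C$ is an absolute constant. As another
consequence we find the exact order of the displacement of zeros when powers
are replaced by falling factorials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compositions of Szeg\H{o} and Walsh}

Let $\PP_n$, $n\ge 1$, be the space of complex polynomials of degree at most
$n$. The {\em Schur-Szeg\H{o} composition} of $p=\sum_{j=0}^na_jx^j$ and
$q=\sum_{j=0}^n\binom njb_jx^j$ is
$$p\ast q=\sum_{j=0}^na_jb_jx^j.$$
If one writes $q=Q(d/dx)x^n$, then the {\em Walsh convolution} of $p$ and $q$
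is $p\boxplus q=Q(d/dx)p$. The units of these operations are $(x+1)^n$ and
$x^n$. Up to signs they are the finite free multiplicative and additive
convolutions of \cite{MSS}. Their basic property goes back to \cite{Sz,Wa},
see also \cite{Ma,RS}.

\begin{tm}\label{classical}
Let $p$ and $q$ have degree $n$.
\begin{enumerate}
\item If the zeros of $q$ lie in the disc $|x+1|\le\theta<1$, then for each
zero $z$ of $p\ast q$ there is a zero $w$ of $p$ with $|z-w|\le\theta|w|$.
\item If the zeros of $q$ lie in the disc $|x|\le r$, then for each zero $z$
of $p\boxplus q$ there is a zero $w$ of $p$ with $|z-w|\le r$.
\end{enumerate}
\end{tm}

Every closed disc avoiding the origin takes the form used in (1) after a
substitution $x\mapsto cx$.

The same $w$ may serve many zeros $z$, so Theorem~\ref{classical} does not
count zeros. To count them one needs a {\em matching}, that is, a bijection
between the two multisets of zeros which moves each point only a little. The
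standard way to get one is to deform $q$ to the unit and to follow the zeros
through chains of overlapping discs. This loses a factor $2n-1$. The problem
we consider is whether any loss growing with $n$ is necessary. For the
eigenvalues of normal matrices the analogous factor was removed by Bhatia,
Davis and McIntosh \cite{BDM}.

\subsection{Local operators}

The displacement of zeros by a general linear operator $T:\PP_n\to\PP_n$ was
studied by \'Curgus and Mascioni \cite{CM}. They proved that the Euclidean
displacement is bounded only if $T$ is an invertible polynomial in $d/dx$, and
for such $T$ they obtained matchings with constants depending on $n$. The
Euclidean distance therefore excludes even the operators $p\mapsto p\ast q$.
We work instead on the Riemann sphere $\CC$ with the chordal distance
$$\chi(z,w)=\frac{|z-w|}{\br z\br w},\qquad \chi(z,\infty)=\frac1{\br z},
\qquad\text{where }\br z=\sqrt{1+|z|^2}.$$
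A nonzero $p\in\PP_n$ has $n$ zeros in $\CC$, of which $n-\deg p$ are at
$\infty$. The zero polynomial vanishes everywhere. Zeros are always counted
with multiplicity.

An {\em $\varepsilon$-gauge} is a function $\rho:\CC\to[0,\varepsilon]$ such
that $|\rho(z)-\rho(w)|\le\varepsilon\chi(z,w)$ for all $z,w$. A linear
operator $T:\PP_n\to\PP_n$ is called {\em $\rho$-local} if, whenever $p\ne0$
and $Tp$ vanishes at $z\in\CC$, the polynomial $p$ has a zero $w$ with
$\chi(z,w)\le\rho(z)$.

\begin{rem}
By the Grace-Walsh-Szeg\H{o} theorem, locality can be read off from the single
polynomial $T\big((w-x)^n\big)$ in two variables, see Lemma~\ref{basic}. This
is the symbol by which Borcea and Br\"and\'en \cite{BB} classified the
operators that keep all zeros in a disc.
\end{rem}

\subsection{Main results}

Our principal theorem says that a one-sided bound always implies a matching.
It is proved in Subsection~\ref{prmain}.

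\begin{tm}\label{main}
There is an absolute constant $C\ge1$ with the following property. Let $\rho$
be a $(1/C)$-gauge and let $T:\PP_n\to\PP_n$ be $\rho$-local. Then
\begin{enumerate}
\item $T$ is invertible and $T^{-1}$ is $C\rho$-local;
\item for every nonzero $p\in\PP_n$ the zeros $w_1,\ldots,w_n$ of $p$ and
$z_1,\ldots,z_n$ of $Tp$ can be numbered so that
$\chi(z_i,w_i)\le C\rho(w_i)$ for all $i$.
\end{enumerate}
\end{tm}

The operator is not assumed to commute with anything, or to be joined to the
identity by a path of local operators. From now on $C$ denotes the constant of
Theorem~\ref{main}. The next two statements are derived in
Subsection~\ref{prplane}.

\begin{cor}\label{plane}
Let $r:\C\to[0,\infty)$ be Lipschitz with constant $1/(16C)$. Let
$T:\PP_n\to\PP_n$ be linear, and suppose that $Tp(z)\ne0$ whenever $z\in\C$
and $p$ has no zeros in the disc $|x-z|\le r(z)$. Then $T$ preserves degrees,
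and the finite zeros of any $p\neq0$ and of $Tp$ can be numbered so that
$|z_i-w_i|\le4Cr(w_i)$.
\end{cor}

\begin{cor}\label{examples}
\begin{enumerate}
\item In part (2) of Theorem~\ref{classical} the zeros can be numbered so that
$|z_i-w_i|\le4Cr$.
\item If $a_n\ne0$, then the zeros $w_i$ of $\sum_{j=0}^na_jx^j$ and the zeros
$z_i$ of $\sum_{j=0}^na_j\,x(x-1)\cdots(x-j+1)$ can be numbered so that
$$|z_i-w_i|\le C'\big(n+\sqrt{n|w_i|}\big),$$
where $C'$ is absolute. Both terms on the right have the correct order.
\end{enumerate}
\end{cor}

For the Schur-Szeg\H{o} composition the smallness assumption can be dropped.
This gives the counting form of Szeg\H{o}'s theorem in its whole range, see
Subsection~\ref{prszego}.

\begin{tm}\label{szego}
For each $\theta\in(0,1)$ there is a number $K(\theta)$, independent of $n$,
with the following property. If $p$ and $q$ have degree $n$ and the zeros of
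$q$ lie in the disc $|x+1|\le\theta$, then the zeros $w_i$ of $p$ and $z_i$ of
$p\ast q$ can be numbered so that
$$z_i=w_ie^{u_i},\qquad |u_i|\le K(\theta),\qquad i=1,\ldots,n.$$
For $\theta\le1/(32C)$ one can take $K(\theta)=16C\theta$.
\end{tm}

\begin{rem}
(i) The example $q=(x+1-\theta)^n$ shows that $K(\theta)\ge-\log(1-\theta)$.

(ii) Theorem~\ref{main} fails for large $\rho$. The operator
$a+bx+cx^2\mapsto a+cx^2$ on $\PP_2$ is not invertible. However, it is local
for $\rho\equiv1/\sqrt2$, because its value at $z$ is the polar form of $p$ at
the points $\pm iz$.

(iii) Some loss compared with Theorem~\ref{classical} is unavoidable. For
$q=(x^2-1)^2$ and $p=x^4+2x^2-1/3$ one has $r=1$ and $p\boxplus q=x^4$, while
$p$ has a zero of modulus greater than $1.46$. The constants produced by our
proof are very large, and we have not tried to optimize them.
\end{rem}

\section{Proofs}

\subsection{Preliminaries}

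We write $D(c,r)$ and $\DD(c,r)$ for open and closed Euclidean discs, $dm$ for
the area element and $e_j$ for the $j$-th elementary symmetric function. All
constants implied by $O(\cdot)$ are absolute. We will often use the inequality
\begin{equation}\label{elem}
|1+y|\le\exp\big(\operatorname{Re}y+|y|^2/2\big),\qquad y\in\C.
\end{equation}

\begin{nota}
A linear functional $\la$ on $\PP_n$ is {\em attached} to a closed disc
$\Delta\subset\C$ if $\la(p)\ne0$ for every $p\in\PP_n$ without zeros in
$\Delta$. If $\la(1)\ne0$, the {\em nodes} $\beta_1,\ldots,\beta_n$ of $\la$
are the zeros of the polynomial $w\mapsto\la((w-x)^n)$. Thus
\begin{equation}\label{nodes}
\la\big((a+cx)^n\big)=\la(1)\prod_{i=1}^n(a+c\beta_i),\qquad a,c\in\C.
\end{equation}
Let $A$ be a linear map from $\PP_n$ to the holomorphic functions on an open
set $\Omega\subset\C$, and let $r$ be a nonnegative function or constant. We
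say that $A$ {\em has radius $r$ on $\Omega$} if for each $z\in\Omega$ the
functional $p\mapsto Ap(z)$ is attached to $\DD(z,r(z))$.
\end{nota}

For such a map the function $A1$ has no zeros. Dividing by it, we may always
assume that $A1=1$.

\begin{lm}\label{basic}
\begin{enumerate}
\item A functional $\la$ is attached to $\Delta$ if and only if $\la(1)\ne0$
and all its nodes lie in $\Delta$. In this case $\la(p)/\la(1)\in p(\Delta)$
for all $p\in\PP_n$.
\item If $\la$ is attached to $\Delta$ and $p_1\in\PP_{n-k}$ has no zeros in
$\Delta$, then the functional $f\mapsto\la(fp_1)$ on $\PP_k$ is attached to
$\Delta$.
\end{enumerate}
\end{lm}

\noindent
{\em Proof:} Necessity in (1) follows by testing $\la$ on $1$ and on
$(w-x)^n$, $w\notin\Delta$. Conversely, (\ref{nodes}) gives
$\la(x^j)/\la(1)=e_j(\beta)/\binom nj$. So $\la(p)/\la(1)$ is the polar form
of $p$ at the nodes, and it belongs to $p(\Delta)$ by Theorem~\ref{GWS} of the
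Appendix. Part (2) is immediate from the definition.~~~~~$\Box$

\medskip
The following estimate is the source of all our lower bounds.

\begin{lm}\label{core}
Let $\la$ be a functional on $\PP_n$ with $\la(1)=1$ and nodes $\beta_i$. Let
$x_0,\tau\in\C$ and $v_i=\beta_i-x_0$ satisfy
\begin{equation}\label{balance}
|v_i|\le3,\qquad|\tau|\le\frac1{24},\qquad
\sum_{i=1}^n\frac{v_i}{1+\tau v_i}=0.
\end{equation}
For $f\in\PP_n$ define $\tilde f\in\PP_n$ by
$\tilde f(u)=(1-\tau u)^nf\big(x_0+u/(1-\tau u)\big)$. If
\begin{equation}\label{peak}
|\tilde f(u)|\le|f(x_0)|\exp\Big(\frac{n|u|^2}{2\cdot24^2}\Big)
\qquad\text{for }|u|\le24,
\end{equation}
then $|\la(f)|\ge\frac12\big(\frac78\big)^n|f(x_0)|$.
\end{lm}

\noindent
{\em Proof:} Put $b_i=v_i/(1+\tau v_i)$, so that $|b_i|\le4$ and
$\sum b_i=0$. If $\tilde f=\sum_jf_ju^j$ and $v=x-x_0$, then
$f=\sum_jf_jv^j(1+\tau v)^{n-j}$ and $f_0=f(x_0)$. Applying (\ref{nodes}) to
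$(1+\tau v+yv)^n$ and comparing the powers of $y$, we find
\begin{equation}\label{expand}
\la(f)=\prod_{i=1}^n(1+\tau v_i)\cdot\sum_{j=0}^nf_j\,\frac{e_j(b)}{\binom nj}.
\end{equation}
By (\ref{elem}) one has $|\prod_i(1+yb_i)|\le\exp(8n|y|^2)$. Cauchy's
inequalities on the circles $|y|=\frac14\sqrt{j/n}$ and $|u|=24\sqrt{j/n}$
give, for $1\le j\le n$,
$$|e_j(b)|\le4^j(en/j)^{j/2},\qquad|f_j|\le24^{-j}(en/j)^{j/2}|f_0|.$$
Since $\binom nj\ge(n/j)^j$, the $j$-th term of the sum in (\ref{expand}) has
modulus at most $(e/6)^j|f_0|\le2^{-j}|f_0|$. The term with $j=1$ vanishes.
Hence the sum has modulus at least $|f_0|/2$. Finally,
$|1+\tau v_i|\ge7/8$.~~~~~$\Box$

\medskip
To solve the last equation of (\ref{balance}) we will use the fact that its
first two conditions imply
\begin{equation}\label{close}
\Big|\frac{v_i}{1+\tau v_i}-v_i\Big|\le11|\tau|.
\end{equation}

The next lemma says that the zeros of a high derivative gather near their
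centroid. Estimates of this kind, with better constants, are due to
Ravichandran \cite{Ra}. We give a direct proof.

\begin{lm}\label{shrink}
Let a functional $\la$ on $\PP_n$ be attached to a disc $\Delta$ of radius
$r>0$, and put $\omega=\la(x)/\la(1)\in\Delta$. For $1\le k\le n$ the
restriction of $\la$ to $\PP_k$ is attached to $\DD(\omega,25r\sqrt{k/n})$.
\end{lm}

\noindent
{\em Proof:} We may assume that $\la(1)=1$, $r=1$ and $\omega=0$. Then
$|\beta_i|\le2$ and $\sum\beta_i=0$. Put $s=\sqrt{k/n}$. By Lemma~\ref{basic}
it suffices to show that $\la(f)\ne0$ for $f=(w-x)^k$ with $|w|\ge25s$.

For $|x_0|\le s$ set $w'=w-x_0$ and $\tau=-s^2/w'$. Then $|w'|\ge24s$,
$|\tau|\le s/24$ and $|v_i|\le3$. By (\ref{close}) the mean of the numbers
$v_i/(1+\tau v_i)$, which is holomorphic in $x_0$, differs from $-x_0$ by less
than $s$. By Rouch\'e's theorem we can choose $x_0$ so that (\ref{balance})
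holds. Now
$$\tilde f(u)=(w')^k\Big(1+\frac{s^2u}{w'}\Big)^{n-k}
\Big(1-\frac{(1-s^2)u}{w'}\Big)^k.$$
Apply (\ref{elem}) to each factor. The linear terms cancel, and
$(n-k)s^4+k(1-s^2)^2=k(1-s^2)$. Therefore
$|\tilde f(u)|\le|w'|^k\exp\big(k|u|^2/(2|w'|^2)\big)$, which implies
(\ref{peak}). Lemma~\ref{core} gives $\la(f)\ne0$.~~~~~$\Box$

\medskip
Theorem~\ref{main} is deduced from two propositions. The first one bounds the
net number of zeros carried across a region by the number of zeros of $p$ near
that region. For a given function $r$ we write $D_c=\DD(c,300r(c))$.

\begin{prop}\label{flux}
There is an absolute constant $C_1\ge1$ with the following property. Let
$r:\C\to(0,\infty)$ be Lipschitz with constant $10^{-4}$, and let $A$ have
radius $r$ on $\Omega$. Let $\varphi$ be a real Lipschitz function with
compact support such that $D_c\subset\Omega$ for all $c\in\supp\varphi$.
Suppose that almost everywhere $r|\nabla\varphi|\le\gamma$, and
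$\nabla\varphi=0$ outside a compact set $E\subset\supp\varphi$. Then for every
nonzero $p\in\PP_n$ the zeros of $Ap$ in $\supp\varphi$ are isolated, and
\begin{equation}\label{fluxeq}
\Big|\sum_{Ap(z)=0}\varphi(z)-\sum_{p(w)=0}\varphi(w)\Big|\le
C_1\gamma\cdot\#\Big\{\text{zeros of $p$ in }\bigcup_{c\in E}D_c\Big\}.
\end{equation}
\end{prop}

The second one shows that not even a single zero of $p$ can disappear.

\begin{prop}\label{persist}
There is an absolute constant $L\ge1$ with the following property. Let $r>0$
be a constant and let $A$ have radius $r$ on $D(c,Lr)$. If $p\in\PP_n$,
$p\ne0$ and $p(c)=0$, then $Ap$ is not identically zero and has a zero in
$D(c,Lr)$.
\end{prop}

\subsection{Proof of Proposition~\protect\ref{flux}}\label{prflux}

$1^0$. Assume that $A1=1$ and put $R=Ap/p$. We first construct a single-valued
substitute $H$ for $\log R$. The function
$$N(z;y)=A\Big(\prod_{i=1}^n\big(1-y_i(x-z)\big)\Big)(z)$$
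is holomorphic on $\Omega\times\C^n$ and affine in each $y_i$, and $N(z;0)=1$.
It has no zeros in the open set where all $|y_i|<1/r(z)$. This set is
star-shaped in $y$, so $N$ has there a holomorphic logarithm $\Lambda$ with
$\Lambda(z;0)=0$. If $z$ and all coordinates except $y_i$ are fixed, then
\begin{equation}\label{onezero}
\Lambda(z;y)-\Lambda(z;y)|_{y_i=0}=\log(1+\mu y_i)\quad\text{with }
|\mu|\le r(z),
\end{equation}
where $\mu$ does not depend on $y_i$ and the logarithm is the principal one.

Let $w_1,\ldots,w_n$ be the zeros of $p$. Put $y_i(z)=1/(w_i-z)$, and
$y_i(z)=0$ if $w_i=\infty$. Then $R(z)=N(z;y(z))$. Let $\psi$ be equal to $0$
on $[0,4]$, to $1$ on $[5,\infty]$, and linear on $[4,5]$. Set
$$\hat y_i(z)=\psi\big(|z-w_i|/r(z)\big)\,y_i(z),\qquad
H(z)=\Lambda(z;\hat y(z)).$$
Since $|\hat y_i|\le1/(4r)$, the function $H$ is defined and locally Lipschitz
on all of $\Omega$. Put
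$$\Phi=|R'/R-\partial H|+|\bar\partial H|.$$

$2^0$. Let $c\in\supp\varphi$, and let $k=k(c)$ be the number of zeros of $p$
in $D_c$. We claim that $Ap$ is not identically zero near $c$ and that
\begin{equation}\label{local}
\int_{D(c,r(c))}\frac{\Phi}{r}\,dm=O(k(c)).
\end{equation}
The claim is invariant under translation and scaling, so let $c=0$ and
$r(0)=1/2$. Then $D_c=\DD(0,150)$, and $0.45\le r\le0.55$ on this disc. Write
$p=p_0p_1$, where $p_0=\prod_{i\le k}(x-w_i)$ collects the zeros lying in
$D_c$. We need the following lemma, which is proved at the end of this
subsection.

\begin{lm}\label{logder}
Let $A$ have radius $1$ on $D(0,149)$. Let $p=p_0p_1\in\PP_n$, where $p_0$ is
monic of degree $k$ with all zeros in $\DD(0,150)$, and $p_1$ has no zeros in
$\DD(0,150)$. Then $\Psi=Ap/Ap_1$ is holomorphic and not identically zero on
$D(0,149)$, and $\int_{D(0,1)}|\Psi'/\Psi|\,dm=O(k)$.
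\end{lm}

For $|z|<1$ and $|\eta_1|,\ldots,|\eta_k|<1$ consider the holomorphic
functions
\begin{align*}
H_0(z)&=\Lambda(z;0,\ldots,0,y_{k+1}(z),\ldots,y_n(z)),\\
G(z,\eta)&=\Lambda(z;\eta_1,\ldots,\eta_k,y_{k+1}(z),\ldots,y_n(z))-H_0(z).
\end{align*}
By (\ref{onezero}) we have $|G|\le k$ and $|\partial G/\partial\eta_i|\le2$.
Cauchy's inequality then gives $|\partial G/\partial z|\le2k$ for $|z|<1/2$.
On $D(0,1/2)$ we have $\hat y_i=y_i$ for $i>k$, while $|\hat y_i|<1$ and
$|\nabla\hat y_i|=O(1)$ for $i\le k$. Hence on this disc
$$H-H_0=G(z,\hat y_1(z),\ldots,\hat y_k(z)),\qquad|\nabla(H-H_0)|=O(k).$$
Moreover, $e^{H_0}=Ap_1/p_1$, so that $R=e^{H_0}\Psi/p_0$. Consequently
$$\Phi\le|\Psi'/\Psi|+|p_0'/p_0|+O(k)\quad\text{almost everywhere on }
D(0,1/2).$$
The integral of $|p_0'/p_0|\le\sum_{i\le k}|z-w_i|^{-1}$ over $D(0,1/2)$ is
$O(k)$. Together with Lemma~\ref{logder} this proves the claim.

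$3^0$. The Cauchy-Pompeiu formula shows that the difference of the two sums in
(\ref{fluxeq}) equals $-\frac1\pi\int\bar\partial\varphi\,(R'/R)\,dm$. Since
$H$ is single-valued, integration by parts gives
$\int\bar\partial\varphi\,\partial H\,dm=\int\partial\varphi\,\bar\partial H\,dm$.
(Both formulas extend to Lipschitz functions by smoothing.) So the difference
equals
$$-\frac1\pi\int\Big(\bar\partial\varphi\,\big(R'/R-\partial H\big)
+\partial\varphi\,\bar\partial H\Big)\,dm,$$
and its modulus is at most $\gamma\int_E(\Phi/r)\,dm$.

Choose a maximal family of points $c\in E$ for which the discs $D(c,r(c)/3)$
are disjoint. It is finite. By maximality and the Lipschitz condition, the
discs $D(c,r(c))$ cover $E$. If $w\in D_c$, then $0.9\le r(w)/r(c)\le1.1$.
Comparing areas, we see that a given $w$ lies in $D_c$ for only $O(1)$ points
$c$ of the family. Summing (\ref{local}) over the family we obtain
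(\ref{fluxeq}).~~~~~$\Box$

\medskip
\noindent
{\em Proof of Lemma~\ref{logder}:} $1^0$. If $k=0$, then $\Psi=1$. Let
$k\ge1$. By Lemma~\ref{basic}, for $|z|<149$ the functional
$\la_z(f)=A(fp_1)(z)/Ap_1(z)$ on $\PP_k$ is attached to $\DD(z,1)$, and
$\la_z(1)=1$. So $\Psi(z)=\la_z(p_0)$ is a value of $p_0$ on that disc, and
\begin{equation}\label{upper}
|\Psi|\le300^k\quad\text{on }D(0,149).
\end{equation}

$2^0$. We show that $|\Psi(z_0)|\ge1$ for some $z_0$ with $|z_0|\le74$. Let
$m_0\ge72^k$ be the maximum of $|p_0|$ on the circle $|x|=72$. For $|x|=72t$,
$t\ge1$, one has $|p_0(x)|\le t^km_0$, and $te^{-t^2/2}$ decreases for
$t\ge1$. Hence the function $|p_0(x)|\exp\big(-k|x|^2/(2\cdot72^2)\big)$
attains its maximum over $\C$ at a point $x_0$ with $|x_0|\le72$, and
$|p_0(x_0)|\ge(72/\sqrt e)^k$. Put $\tau=\bar x_0/72^2$, so that
$|\tau|\le1/72$. Maximality means that
$$|p_0(x_0+v)|\le|p_0(x_0)|\exp\Big(k\operatorname{Re}(\tau v)
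+\frac{k|v|^2}{2\cdot72^2}\Big),\qquad v\in\C.$$
Let $|u|\le24$, $y=\tau u$ and $v=u/(1-y)$. Then $|y|\le1/3$,
$|v|\le\frac32|u|$ and $\tau v=y+y^2/(1-y)$. Applying (\ref{elem}) to $1-y$ we
get
$$\frac1k\log\frac{|(1-y)^kp_0(x_0+v)|}{|p_0(x_0)|}\le
\frac{|y|^2}2+\frac{3|y|^2}2+\frac{9|u|^2}{8\cdot72^2}
\le\frac{|u|^2}{2\cdot24^2}.$$
This is condition (\ref{peak}) for $f=p_0$, with $k$ in place of $n$.

For $z\in\DD(x_0,2)$ let $x_0+v_1,\ldots,x_0+v_k$ be the nodes of $\la_z$.
Then $|v_i-(z-x_0)|\le1$, so $|v_i|\le3$. The mean $B(z)$ of the numbers
$v_i/(1+\tau v_i)$ is continuous in $z$, and $|B(z)-(z-x_0)|<2$ by
(\ref{close}). Thus $z\mapsto z-B(z)$ maps $\DD(x_0,2)$ into itself. By
Brouwer's theorem $B(z_0)=0$ for some $z_0$ in this disc. Lemma~\ref{core}
applies to $\la_{z_0}$ and yields
$|\Psi(z_0)|\ge\frac12(63/\sqrt e)^k\ge1$.

$3^0$. By (\ref{upper}) and the Blaschke factorization,
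$$\log\frac{300^k}{|\Psi(z)|}=h(z)+\sum_{\Psi(\zeta)=0}g(z,\zeta),$$
where $g$ is the Green function of $D(0,149)$ and $h$ is nonnegative and
harmonic in this disc. Harnack's inequality gives $|\nabla h|=O(h(z_0))$ on
$D(0,1)$. Also, uniformly in $\zeta$,
$$\int_{D(0,1)}|\nabla_zg(z,\zeta)|\,dm(z)=O\big(g(z_0,\zeta)\big).$$
Indeed, for $|\zeta|\le100$ the integral is bounded above and $g(z_0,\zeta)$
is bounded below by positive absolute constants. For $|\zeta|>100$ the
function $g(\cdot,\zeta)$ is positive and harmonic in $D(0,100)$, and
Harnack's inequality applies again. Adding up these bounds and using $2^0$,
we find
$$\int_{D(0,1)}|\Psi'/\Psi|\,dm=O\Big(\log\frac{300^k}{|\Psi(z_0)|}\Big)=O(k).
\qquad\Box$$

\subsection{Proof of Proposition~\protect\ref{persist}}\label{prpersist}

$1^0$. Put $L=4\cdot600^2C_1$. We may assume that $c=0$, $r=1$ and $A1=1$. Let
$\varphi$ be equal to $1$ for $|z|\le L/2$, to $0$ for $|z|\ge3L/4$, and
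linear in $|z|$ in between. Proposition~\ref{flux} applies with $\gamma=4/L$.
In particular, $Ap$ is not identically zero.

Suppose that $Ap$ has no zeros in $D(0,L)$, and that $n$ is the smallest
number for which such an example exists. Write $p=p_0p_1$, where $p_0$ is
monic of degree $k$ and collects the zeros of $p$ in $\DD(0,L/2)$. Since
$p(0)=0$, inequality (\ref{fluxeq}) gives
\begin{equation}\label{few}
1\le k\le4C_1n/L=n/600^2.
\end{equation}
We will construct an example of the same kind on $\PP_k$.

$2^0$. To apply Lemma~\ref{shrink} we need room in the degree. So we extend
$A$ to $\PP_{2n}$ by setting $\tilde Af(z)=A(f_z)(z)$, where $f_z$ is the
Taylor polynomial of order $n$ of $f$ at $z$. The function $\tilde Af$ is
holomorphic, and $\tilde A=A$ on $\PP_n$.

We claim that $\tilde A$ has radius $6$. Let $f=(w-x)^{2n}$ with $|w-z|\ge6$.
Then
$$f_z=(w-z)^{2n}\sum_{j\le n}\binom{2n}ju^j,\qquad u=-\frac{x-z}{w-z}.$$
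For $|x-z|\le1$ one has $|u|\le1/6$, and the sum differs from $(1+u)^{2n}$ by
at most $(4/6)^n<(5/6)^{2n}$. So $f_z$ has no zeros in $\DD(z,1)$, and
$\tilde Af(z)\ne0$. The claim follows from Lemma~\ref{basic}.

$3^0$. For $|z|<L/2-6$ the functional
$$\la_z(f)=\tilde A(fp_1)(z)/Ap_1(z)$$
is defined on all of $\PP_n$ and is attached to $\DD(z,6)$. The function
$\omega(z)=\la_z(x)$ is holomorphic and satisfies $|\omega(z)-z|\le6$. By
Lemma~\ref{shrink} and (\ref{few}), the restriction of $\la_z$ to $\PP_k$ is
attached to $\DD(\omega(z),1/4)$.

By Rouch\'e's theorem, for $|w|<L/4$ the equation $\omega(z)=w$ has exactly
one solution $z=\zeta(w)$ in $D(0,L/4+7)$, and this solution is simple. Hence
$\zeta$ is holomorphic. The map $A'f(w)=\la_{\zeta(w)}(f)$, $f\in\PP_k$,
therefore has radius $1/4$ on $D(0,L/4)$. We have $p_0(0)=0$, but
$A'p_0=(Ap/Ap_1)\circ\zeta$ has no zeros in $D(0,L/4)$. Since $k<n$, this
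contradicts the choice of $n$.~~~~~$\Box$

\subsection{Proof of Theorem~\protect\ref{main}}\label{prmain}

We pass from an estimate for logarithmic potentials to a matching by means of
Hall's theorem. This general scheme was used for zeros of random entire
functions by Sodin and Tsirelson \cite{ST}.

\medskip
$1^0$. Put
$$M=10^5,\qquad J=\lceil C_1\rceil+1,\qquad C=8L(J+1)M.$$
We may assume that $\rho>0$. Indeed, one can replace $\rho$ by
$\max(\rho,\eta)$ and let $\eta\to0$, since there are only finitely many
matchings. The group $SU(2)$ acts linearly on $\PP_n$ and moves the zeros by
isometries of $\chi$, transitively on $\CC$. So we are free to rotate $T$,
$\rho$ and $p$ simultaneously.

$2^0$. Let $w$ be a zero of a nonzero $p\in\PP_n$. Rotate so that $w=0$, and
put $r=4\rho(0)$. If $|z|<Lr$, then $\rho(z)\le2\rho(0)$. Moreover, $z$ and
all points $x$ with $\chi(z,x)\le\rho(z)$ lie in the unit disc, so for these
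points $|x-z|\le2\chi(z,x)\le r$. Thus $T$ has radius $r$ on $D(0,Lr)$. By
Proposition~\ref{persist}, $Tp\ne0$ and $Tp$ has a zero $z$ with
$\chi(z,w)\le4L\rho(w)$.

This proves part (1). More precisely, both $T$ and $T^{-1}$ are
$\sigma$-local, where $\sigma=4L\rho$ is an $\varepsilon$-gauge with
$1/\varepsilon=2(J+1)M$.

$3^0$. Fix a nonzero $p\in\PP_n$ and a nonempty set $S$ of its zeros. Put
$$t(z)=\min\big(\chi(z,S)/\sigma(z),\,1/\varepsilon\big).$$
Let $N$ be the number of zeros of $p$ in $S$, and let $N'$ be the number of
zeros of $Tp$ with $t\le(J+1)M$. Our aim is to show that $N'\ge N$.

Rotate so that $\infty\in S$, and define
$$r(z)=2\min\big(\sigma(z)\br z^2,\ \br z/M\big),\qquad
\Omega=\{z\in\C:\ \sigma(z)\br z<1/M\}.$$
Almost everywhere in $\C$ one has $|\nabla\sigma|\le\varepsilon\br z^{-2}$ and
$|\nabla\chi(\cdot,S)|\le\br z^{-2}$. It follows that
\begin{equation}\label{grad}
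|\nabla r|\le2\varepsilon+\frac4M<10^{-4},\qquad
|\nabla t|\le\frac{1+\varepsilon t}{\sigma\br z^2}\le\frac4r.
\end{equation}
In particular, $|t(z)-t(c)|<M/3$ for $z\in D_c$. Since
$\chi(z,S)\le1/\br z$, the set $\{t>M\}$ is contained in $\Omega$.

If $z\in\Omega$ and $\chi(z,x)\le\sigma(z)$, then
$\chi(x,\infty)\ge\frac12\chi(z,\infty)$. So $x$ is finite, $\br x\le2\br z$
and $|x-z|\le2\sigma(z)\br z^2=r(z)$. Thus $T$ and $T^{-1}$ both have radius
$r$ on $\Omega$.

$4^0$. For $j=1,\ldots,J$ let $a_j$ and $b_j$ be the numbers of zeros of $p$
and of $Tp$ in the layer $\{jM<t\le(j+1)M\}$, and let $m_j=\min(a_j,b_j)$. Let
$\varphi_j$ be equal to $0$ where $t\le(j+\frac13)M$, to $1$ where
$t\ge(j+\frac23)M$, and linear in $t$ on the set
$E_j=\{(j+\frac13)M\le t\le(j+\frac23)M\}$.

The function $\varphi_j$ vanishes near $\infty$, and $r|\nabla\varphi_j|\le1$
by (\ref{grad}). By $3^0$ the disc $D_c$ lies in $\Omega$ for
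$c\in\supp\varphi_j$, and in the $j$-th layer for $c\in E_j$. Apply
Proposition~\ref{flux} once to $T$ and $p$, and once to $T^{-1}$ and $Tp$.
Since both polynomials have $n$ zeros in $\CC$, we get
$$\sum_{p(w)=0}\big(1-\varphi_j(w)\big)-\sum_{Tp(z)=0}\big(1-\varphi_j(z)\big)
\le C_1m_j.$$
The first sum is at least $N+\sum_{i<j}a_i$, and the second is at most
$N'-\sum_{i>j}b_i$. Therefore
$$N-N'+\sum_{i\ne j}m_i\le C_1m_j,\qquad j=1,\ldots,J.$$
Choose $j$ for which $m_j$ is smallest. Then
$N-N'\le(C_1-J+1)m_j\le0$, as required.

$5^0$. Join a zero $w$ of $p$ to a zero $z$ of $Tp$ if
$\chi(z,w)\le(J+1)M\sigma(z)=\frac C2\rho(z)$. By $4^0$ this bipartite graph
satisfies the condition of Theorem~\ref{Hall}, so it has a perfect matching.
For matched points, $\rho(z)\le\rho(w)+\chi(z,w)/C\le\rho(w)+\rho(z)/2$. Hence
$\rho(z)\le2\rho(w)$ and $\chi(z,w)\le C\rho(w)$.~~~~~$\Box$

\subsection{On operators in the plane}\label{prplane}

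In this subsection we return to the Euclidean distance.

\medskip
\noindent
{\em Proof of Corollary~\ref{plane}:} Put $\delta=1/(16C)$. The statement is
invariant under dilations, so we may assume that $r(0)\le\delta$. Then
$r(z)\le2\delta\br z$. The polynomial $T1$ has no zeros in $\C$, so it is a
nonzero constant. By Lemma~\ref{basic}, $Tp(z)/T1$ is a value of $p$ on
$\DD(z,r(z))$. Letting $z\to\infty$ we see that $\deg Tp=\deg p$.

Put $\rho(z)=2r(z)/\br z^2$ and $\rho(\infty)=0$. Then
$\rho(z)\le4\delta/\br z$ and $\br z^2|\nabla\rho|\le10\delta$. The distance
in the metric $|dz|/\br z^2$ is at most $\frac\pi2\chi$, so $\rho$ is a
$(1/C)$-gauge. If $|w-z|\le r(z)$, then $\br w\ge\br z/2$ and
$\chi(z,w)\le\rho(z)$. Together with the preservation of degrees, this shows
that $T$ is $\rho$-local.

In the matching of Theorem~\ref{main}, $w_i=\infty$ forces $z_i=\infty$. If
$w_i$ is finite, then $\chi(z_i,w_i)\le C\rho(w_i)\le1/(4\br{w_i})$. Hence
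$\br{z_i}\le2\br{w_i}$ and
$|z_i-w_i|\le2\br{w_i}^2C\rho(w_i)=4Cr(w_i)$.~~~~~$\Box$

\medskip
\noindent
{\em Proof of Corollary~\ref{examples}:} For $Tp=p\boxplus q$ one has
$T\big((x-w)^n\big)=q(x-w)$. So part (1) follows from Lemma~\ref{basic} and
Corollary~\ref{plane} with constant $r$.

In part (2) let $Tx^j=x(x-1)\cdots(x-j+1)$. The polynomials
$P_m=T\big((x-w)^m\big)$ are the monic Charlier polynomials, and they satisfy
$$P_{m+1}=(x-w-m)P_m-mwP_{m-1}.$$
So if $z$ runs through the zeros of $P_n$, then $z-w$ runs through the
eigenvalues of the symmetric tridiagonal matrix with diagonal entries
$0,1,\ldots,n-1$ and off-diagonal entries $\sqrt{mw}$, $1\le m<n$. For
$d=|z-w|$ this gives
$$d\le n+2\sqrt{n|w|}\le n+2\sqrt{n|z|}+2\sqrt{nd}\le3n+2\sqrt{n|z|}+d/2.$$
Thus $d\le r(z)$, where $r(z)=6n+4\sqrt{n|z|+(32Cn)^2}$. This function is
Lipschitz with constant $1/(16C)$. Lemma~\ref{basic} and
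Corollary~\ref{plane} now give the required bound.

The trace of the square of the matrix is $\sum_{m<n}m^2+n(n-1)w$. Hence for
$p=(x-w)^n$, $w\ge0$, $n\ge2$, some zero moves by at least an absolute
multiple of $n+\sqrt{nw}$.~~~~~$\Box$

\subsection{Proof of Theorem~\protect\ref{szego}}\label{prszego}

$1^0$. Let $p=\sum a_jx^j$, $q=\sum\binom njb_jx^j$ and $F=p\ast q$. Define a
functional on $\PP_n$ by $\la(x^j)=b_j$. Then $F(z)=\la(p(zx))$ and
$\la((w-x)^n)=w^nq(-1/w)$. By Lemma~\ref{basic}, $\la$ is attached to the disc
$\Delta=\{w:|1/w-1|\le\theta\}$. So $F(z)\ne0$ if $p$ has no zeros in
$z\Delta$.

If $\theta\le1/(32C)$, then $\Delta\subset\DD(1,2\theta)$, and
Corollary~\ref{plane} applies with $r(z)=2\theta|z|$. It gives
$|z_i-w_i|\le8C\theta|w_i|\le|w_i|/4$, so one can take $|u_i|\le16C\theta$.

For general $\theta$ we reduce to the same corollary by keeping only a short
block of coefficients. Put $\Theta=2/(1-\theta)$ and $\ell=\log\Theta$. The
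discs $\Delta$ and $\Delta^{-1}=\DD(1,\theta)$ lie in the annulus
$1/\Theta\le|w|\le\Theta$. By Lemma~\ref{basic} one has $b_j\ne0$ and
$b_{j+1}/b_j\in\Delta$. Hence
\begin{equation}\label{ratio}
|b_j/b_k|\le e^{\ell n}\quad\text{for all }j,k.
\end{equation}
Put $\kappa=1/(16C)$ and define $\eta>0$ by $100\,\Theta^2\sqrt\eta=\kappa$.

$2^0$. {\em Let $\hat p=x^af$, where $f\in\PP_d$, $f\ne0$, $a+d\le n$ and
$d\le2\eta n$. Then the finite nonzero zeros of $\hat p$ and of $\hat p\ast q$
can be paired so that the logarithms of their moduli differ by at most
$\ell+1$.}

We may assume that $d\ge1$. We first show that the functional
$\la_a(g)=\la(x^ag)$ on $\PP_d$ is attached to $\DD(\omega,\kappa|\omega|)$
for some $\omega\in\Delta$.

If $a\le n/2$, then $\la_a$ is defined on $\PP_{n-a}$ and is attached to
$\Delta$. Since $d/(n-a)\le4\eta$, Lemma~\ref{shrink} gives a disc with centre
$\omega\in\Delta$ and radius $50\,\Theta\sqrt\eta\le\kappa|\omega|/2$.

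If $a>n/2$, consider the functional $\la^*(g)=\la(x^{a+d}g(1/x))$ on
$\PP_{a+d}$, which is attached to $\Delta^{-1}$. By the same lemma its
restriction to $\PP_d$ is attached to a disc
$\DD(1/\omega,\kappa/(2|\omega|))$ with $\omega\in\Delta$. The image of this
disc under $x\mapsto1/x$ lies in $\DD(\omega,\kappa|\omega|)$, and
$\la_a(g)=\la^*(x^dg(1/x))$. So the assertion holds in this case too.

Consequently the operator $Tg(z)=\la_a(g(zx/\omega))$ on $\PP_d$ satisfies the
assumptions of Corollary~\ref{plane} with $r(z)=\kappa|z|$. So the zeros of
$f$ and $Tf$ can be paired with $|z_i-w_i|\le|w_i|/4$. It remains to note that
$(\hat p\ast q)(z)=z^a\,Tf(\omega z)$ and $|\log|\omega||\le\ell$.

$3^0$. {\em For every nonzero $f\in\PP_n$, each real interval of length $1$
contains a point $t$ such that}
\begin{equation}\label{minmod}
\min_{|z|=e^t}|f(z)|\ge e^{-5n}\max_{|z|=e^t}|f(z)|.
\end{equation}
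Indeed, for a linear factor whose zero has modulus $e^s$, the ratio of the
minimum to the maximum is $|\tanh((t-s)/2)|$. Since
$-\int_{\mathbf R}\log|\tanh(t/2)|\,dt=\pi^2/2<5$, the claim follows by
averaging over the interval.

$4^0$. Denote by $N_f(t)$ the number of zeros of $f$ in $|z|<e^t$. Put
$$t_0=\ell+2,\qquad W=\frac2\eta(t_0+\ell+6),\qquad
K_0=2W\lceil2/\eta\rceil.$$
We show that for every real $s$
\begin{equation}\label{count}
N_p(s)\le N_F(s+K_0)\qquad\text{and}\qquad N_F(s)\le N_p(s+K_0).
\end{equation}

Let $\nu(t)$ be the largest index $j$ maximizing $|a_j|e^{jt}$. This function
is nondecreasing, with values in $[0,n]$. So $[s,s+K_0]$ contains an interval
of length $2W$ on which $\nu$ grows by at most $\eta n/2$. A dilation of $p$
dilates $F$ in the same way, so we may assume that this interval is $[-W,W]$.

Put $\nu=\nu(0)$. Let $\hat p$ be the sum of the terms $a_jx^j$ with
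$|j-\nu|\le\eta n$, and let $\hat F=\hat p\ast q$. If $j>\nu+\eta n$, then
$$|a_j|\le|a_{\nu(W)}|\,e^{-(j-\nu(W))W}\le|a_\nu|\,e^{-\eta nW/2}
=|a_\nu|\,e^{-n(t_0+\ell+6)}.$$
The same bound holds for $j<\nu-\eta n$, by comparison with $\nu(-W)$. Hence,
by (\ref{ratio}), on every circle $|z|=e^t$ with $|t|\le t_0$ we have
$$|p-\hat p|\le ne^{-6n}|a_\nu z^\nu|,\qquad
|F-\hat F|\le ne^{-6n}|a_\nu b_\nu z^\nu|.$$
By Cauchy's inequality the right-hand sides are smaller than $e^{-5n}$ times
the maxima of $|p|$ and $|F|$, respectively, on this circle. By
(\ref{minmod}) and Rouch\'e's theorem, every subinterval of $[-t_0,t_0]$ of
length $1$ contains a point where $N_p=N_{\hat p}$ and a point where
$N_F=N_{\hat F}$.

Take $t\in[-t_0,-t_0+1]$ of the first kind and $t'\in[t_0-1,t_0]$ of the
second kind. Then $t'-t\ge\ell+1$. The polynomials $\hat p$ and $\hat F$
vanish to the same order at the origin, so $2^0$ gives
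$$N_p(s)\le N_p(t)=N_{\hat p}(t)\le N_{\hat F}(t')=N_F(t')\le N_F(s+K_0).$$
Exchanging the two kinds of points proves the second inequality in
(\ref{count}).

$5^0$. Number the zeros of $p$ and of $F$ by increasing modulus. Then
(\ref{count}) says that $e^{-K_0}|w_i|\le|z_i|\le e^{K_0}|w_i|$ for all $i$.
Since $K_0$ depends only on $\theta$, the theorem holds with
$K(\theta)=K_0+\pi$.~~~~~$\Box$

\section{Appendix. The theorems of Grace-Walsh-Szeg\H{o} and Hall}

{\bf 1. The coincidence theorem.} The {\em polar form} of
$p=\sum_{j=0}^na_jx^j\in\PP_n$ is the function
$$\sum_{j=0}^na_j\,e_j(\beta_1,\ldots,\beta_n)\Big/\binom nj.$$
It is the only symmetric polynomial which is affine in each $\beta_i$ and
equals $p(x)$ when all $\beta_i=x$. For the following statement see
\cite{Sz,Wa} or \cite[Chapter 3]{RS}.

\begin{tm}\label{GWS}
If $\beta_1,\ldots,\beta_n$ lie in a closed disc $\Delta\subset\C$, then for
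every $p\in\PP_n$ there is a point $w\in\Delta$ such that the polar form of
$p$ at $(\beta_1,\ldots,\beta_n)$ equals $p(w)$.
\end{tm}

\medskip
{\bf 2. The marriage theorem,} see \cite{Ha}.

\begin{tm}\label{Hall}
Consider a bipartite graph with $n$ vertices in each part. If for every $k$
any $k$ vertices of the first part have together at least $k$ neighbours, then
the graph has a perfect matching.
\end{tm}

\begin{rem}
In Subsection~\ref{prmain} a zero of multiplicity $m$ is represented by $m$
vertices.
\end{rem}

\end{document}
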